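\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\B{{\cal B}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof that a weighted bilateral shift with a cyclic
higher power is supercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin proved that for a weighted bilateral shift $T$ on $\ell_p(\Z)$
with $1\leq p\leq 2$, the Supercyclicity Criterion, supercyclicity, weak
supercyclicity, cyclicity of $T\oplus T$ and cyclicity of some, or every,
$T^n$ with $n\geq2$ are all equivalent. A short self-contained proof of
this theorem is given. One explicit formula for a bilinear form handles
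$T\oplus T$ and all the powers, and neither the theorem of Salas nor that
of Ansari is needed.
\end{abstract}

{\small
\noindent{\bf MSC:} \ 47A16, 47B37

\noindent{\bf Keywords:} \ Weighted bilateral shifts, Cyclic operators,
Supercyclic operators, Bilinear forms
}

\section{Introduction}

In this note the scalars may be real or complex, and operators are bounded
and linear. We write $\Z$, $\Z_+$ and $\N$ for the integers, the
non-negative integers and the positive integers. Let $\{e_j\}_{j\in\Z}$ be
the unit vector basis of $\ell_p(\Z)$. A {\it weighted bilateral shift} is
an operator $T$ on this space given by
$$
Te_j=w_je_{j-1}\qquad(j\in\Z),
$$
where the weights $w_j$ are non-zero and form a bounded sequence.

An operator $T$ on a Banach space $\B$ is {\it cyclic} if the vectors
$T^ku$, $k\in\Z_+$, span a dense subspace for some $u\in\B$. It is {\it
supercyclic} ({\it weakly supercyclic}) if for some $u$ the scalar
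multiples of these vectors form a dense (weakly dense) set. The {\it
Supercyclicity Criterion} asks for dense sets $E,F\subseteq\B$, a map
$S:F\to F$ and positive integers $n_0<n_1<\dots$ such that
$$
TSy=y\quad\text{and}\quad
\lim_{k\to\infty}\|T^{n_k}x\|\,\|S^{n_k}y\|=0
\qquad\text{whenever $x\in E$, $y\in F$.}
$$

Salas \cite{sal} described the supercyclic weighted bilateral shifts
through their weights, and these are exactly the shifts that meet the
Criterion; see also \cite{msa}. Weak supercyclicity of such a shift on
$\ell_p(\Z)$ was shown to imply supercyclicity by Montes-Rodr\'{\i}guez and
Shkarin \cite{mos} for $p<2$ and by Shkarin \cite{shk1} for $p\leq2$. Our
subject is the following stronger result, proved for complex scalars in
\cite[Theorem~1.1]{shk}.

\begin{theorem}[Shkarin]\label{main}
For a weighted bilateral shift $T$ on $\ell_p(\Z)$, where $1\leq p\leq2$,
each of the conditions below implies all the others.
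\begin{itemize}\itemsep=0pt
\item[\rm(C1)] The Supercyclicity Criterion holds for $T$.
\item[\rm(C2)] $T$ is supercyclic.
\item[\rm(C3)] $T$ is weakly supercyclic.
\item[\rm(C4)] $T\oplus T$ is cyclic.
\item[\rm(C5)] $T^n$ is cyclic for some $n\geq2$.
\item[\rm(C6)] $T^n$ is cyclic for every $n\in\N$.
\end{itemize}
\end{theorem}

The only earlier proof of the full statement known to us is that of
\cite{shk}. It passes from $T^n$ to a direct sum of rotations of $T$ by
roots of unity, using a Vandermonde matrix, and from there to $T\oplus T$
by a diagonal similarity. A weighted reflection then intertwines
$T\oplus T$ with the direct sum of an operator and its dual, which is never
cyclic. The remaining implications are drawn from Salas' characterization,
the results on the Criterion in \cite{msa}, and the weak topology version
of Ansari's theorem on powers \cite{ansa}.

We replace this chain of reductions by formula (\ref{form}) below. For each
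$n$ it gives a bilinear form with respect to which $T^n$ is symmetric. The
form itself is not symmetric when $n\geq2$, and this rules out cyclicity of
$T^n$ at once. Ansari's theorem is replaced by the fact that finitely many
hyperplanes do not cover a vector space. Apart from elementary
inequalities, the proof quotes only the theorems of Hahn--Banach and Baire.

The debts of the argument are as follows. For $n=1$ the form (\ref{form})
is, up to the choice of its centre, the weighted reflection of
\cite[Lemma~2.6]{shk} viewed as a pairing. The new step is to centre it
between two consecutive indices and to sum over an arithmetic progression
only. Lemma~\ref{sym} is, for matrices, the easy part of a theorem of
Taussky and Zassenhaus \cite{tz}. Related obstructions to cyclicity are
used by Shkarin in \cite[Lemma~2.2 and Corollary~2.3]{shk}; see also
\cite{shk2}. The normalization of the basis is standard \cite{shields}, and
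Lemma~\ref{crit} and Proposition~\ref{yes} follow the usual arguments
\cite{sal,msa}.

\section{Proof of Theorem~\ref{main}}

Three general facts come first. None of them is claimed as new, and the
proofs are included to keep the note self-contained.

\begin{lemma}\label{sym}
Let $R$ be a cyclic operator on a Banach space $\B$ and let $b$ be a
bounded bilinear form on $\B$ with $b(Rx,y)=b(x,Ry)$ for all $x,y$. Then
$b(x,y)=b(y,x)$ for all $x,y$.
\end{lemma}

\begin{proof}
For a cyclic vector $u$ and $i,j\in\Z_+$, both $b(R^iu,R^ju)$ and
$b(R^ju,R^iu)$ equal $b(u,R^{i+j}u)$. The claim follows by bilinearity and
continuity.
\end{proof}

\begin{lemma}\label{weak}
If $T$ is a weakly supercyclic operator with dense range on a Banach space
$\B$, then $T^n$ is cyclic for every $n\in\N$.
\end{lemma}

\begin{proof}
Let the vectors $\lambda T^ku$ form a weakly dense set. If $u$ is not
cyclic for $T^n$, then some continuous linear functional $\phi\neq0$
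vanishes at $T^{nl}u$ for all $l\in\Z_+$. As $T$ has dense range, the sets
$H_j=\ker(\phi\circ T^j)$, $0\leq j<n$, are weakly closed hyperplanes.
Their union contains every $\lambda T^ku$, since $\lambda T^ku\in H_j$ when
$n$ divides $k+j$. Hence finitely many hyperplanes cover $\B$, which is
impossible.
\end{proof}

\begin{lemma}\label{crit}
If an operator $T$ on a separable Banach space satisfies the
Supercyclicity Criterion, then $T$ and $T\oplus T$ are supercyclic.
\end{lemma}

\begin{proof}
The Criterion passes to $T\oplus T$, with $E\times E$, $F\times F$ and
$S\times S$, because the relevant product of norms is bounded by a sum of
four products that tend to zero. So it is enough to treat $T$.

Let $x\in E$, $y\in F$ and $\epsilon>0$. Take $n$ with
$\|T^nx\|\,\|S^ny\|<\epsilon^2$, and then $\lambda>\|S^ny\|/\epsilon$ with
$\lambda\|T^nx\|<\epsilon$. The vector $u=x+\lambda^{-1}S^ny$ satisfies
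$\|u-x\|<\epsilon$ and $\|\lambda T^nu-y\|<\epsilon$. Thus the open set
$\bigcup_{\lambda,n}(\lambda T^n)^{-1}(V)$ is dense for each non-empty open
$V$. As $V$ runs through a countable base, these sets have a common point
by Baire's theorem, and that point is a supercyclic vector.
\end{proof}

From now on $T$ is the shift of Theorem~\ref{main}. Rescale the basis by
putting
$$
f_0=e_0,\qquad f_j=w_0w_{-1}\cdots w_{1-j}\,e_{-j},\qquad
f_{-j}=(w_1\cdots w_j)^{-1}e_j\qquad(j\in\N),
$$
so that $Tf_j=f_{j+1}$ for all $j\in\Z$. Let $\beta_j=\|f_j\|$, and let
$x_j$ denote the coordinates of a vector $x=\sum_jx_jf_j$ in the new basis.
Then $(Tx)_j=x_{j-1}$ and, because $p\leq2$,
\begin{equation}\label{l2}
\Bigl(\sum_{j\in\Z}\beta_j^2|x_j|^2\Bigr)^{1/2}\leq
\Bigl(\sum_{j\in\Z}\beta_j^p|x_j|^p\Bigr)^{1/p}=\|x\|.
\end{equation}
Everything is decided by the numbers
$$
\delta_m=\inf_{k\in\Z}\beta_{m-k}\beta_{m+1+k}
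=\inf_{k\in\Z_+}\beta_{m-k}\beta_{m+1+k}\qquad(m\in\Z).
$$
The two infima agree since $k\mapsto-1-k$ swaps the factors.

\begin{proposition}\label{no}
If $\delta_m>0$ for some $m\in\Z$, then $T\oplus T$ and all $T^n$ with
$n\geq2$ are non-cyclic.
\end{proposition}

\begin{proof}
For $n\in\N$ define
\begin{equation}\label{form}
b_n(x,y)=\sum_{k\in n\Z}x_{m-k}\,y_{m+1+k}.
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{l2}),
$$
\sum_{k\in\Z}|x_{m-k}\,y_{m+1+k}|\leq\frac1{\delta_m}\sum_{k\in\Z}
\beta_{m-k}|x_{m-k}|\,\beta_{m+1+k}|y_{m+1+k}|
\leq\frac{\|x\|\,\|y\|}{\delta_m},
$$
so $b_n$ is a bounded bilinear form. Shifting the summation index by $n$
gives
$$
b_n(T^nx,y)=\sum_{k\in n\Z}x_{m-k-n}\,y_{m+1+k}
=\sum_{k\in n\Z}x_{m-k}\,y_{m+1+k-n}=b_n(x,T^ny).
$$
Now $b_n(f_m,f_{m+1})=1$, whereas $b_n(f_{m+1},f_m)=0$ for $n\geq2$,
because $-1\notin n\Z$. By Lemma~\ref{sym}, $T^n$ is non-cyclic for
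$n\geq2$.

For $R=T\oplus T$ use the bounded form
$b\bigl((x,x'),(y,y')\bigr)=b_1(x,y')$. It satisfies
$b(R\xi,\eta)=b(\xi,R\eta)$ for all $\xi,\eta$. For $\xi=(f_m,0)$ and
$\eta=(0,f_{m+1})$ we have $b(\xi,\eta)=1$ and $b(\eta,\xi)=0$, so
Lemma~\ref{sym} applies again.
\end{proof}

\begin{proposition}\label{yes}
If $\delta_m=0$ for every $m\in\Z$, then $T$ satisfies the Supercyclicity
Criterion.
\end{proposition}

\begin{proof}
Let $E=F$ be the linear span of the $f_j$, and let $S$ be the linear map on
it with $Sf_j=f_{j-1}$. Then $TSy=y$ on $F$. With $M=\max\{1,\|T\|\}$ we
have $\beta_{j+l}\leq M^l\beta_j$ for $j\in\Z$ and $l\in\Z_+$. Since
$\delta_{-k}=0$ and all $\beta_j$ are positive, we can choose positive
integers $n_0<n_1<\dots$ with
$$
\beta_{-k-n_k}\,\beta_{-k+1+n_k}\leq 2^{-k}M^{-4k}\qquad(k\in\Z_+).
$$
For $|i|,|j|<k$ it follows that
$$
\|T^{n_k}f_i\|\,\|S^{n_k}f_j\|=\beta_{i+n_k}\,\beta_{j-n_k}
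\leq M^{2k}\beta_{-k+1+n_k}\cdot M^{2k}\beta_{-k-n_k}\leq2^{-k}.
$$
By the triangle inequality, $\|T^{n_k}x\|\,\|S^{n_k}y\|\to0$ for all
$x\in E$ and $y\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{crit} leads from (C1) to both (C2) and (C4). Plainly (C2)
implies (C3) and (C6) implies (C5). The range of $T$ contains every $f_j$,
so (C3) implies (C6) by Lemma~\ref{weak}. Finally, if either (C4) or (C5)
holds, then all $\delta_m$ vanish by Proposition~\ref{no}, and
Proposition~\ref{yes} yields (C1).
\end{proof}

\section{Concluding remarks}

The proof shows that (C1--C6) are also equivalent to the vanishing of all
$\delta_m$. This recovers Salas' characterization for $p\leq2$. Indeed, put
$\gamma_c=\inf_j\beta_j\beta_{c-j}$. The form of his condition stated in
\cite[Theorem~S]{shk} says that $\gamma_{-2m}=0$ for all $m\in\Z_+$, while
$\delta_m=\gamma_{2m+1}$. Since $\gamma_{c+1}\leq\|T\|\gamma_c$, each of
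the two conditions means that every $\gamma_c$ is zero.

The space $\ell_p(\Z)$ entered the argument only through (\ref{l2}), and
a constant factor there would do no harm. Theorem~\ref{main} therefore
holds, with the same proof, for every bounded weighted bilateral shift on a
Banach space that is continuously embedded in $\ell_2(\Z)$ and in which the
$e_j$ have norm one and span a dense subspace. Unconditionality of the
basis is not required.

The theorem does not extend to $2<p<\infty$, where the unweighted bilateral
shift is weakly supercyclic but not supercyclic \cite[Theorem~1.5]{shk1}.
In that range H\"older's inequality still makes the forms (\ref{form})
bounded if, for some $m$, the sequence
$\{(\beta_{m-k}\beta_{m+1+k})^{-1}\}_{k\in\Z}$ belongs to
$\ell_{p/(p-2)}(\Z)$. Under this hypothesis the conclusion of
Proposition~\ref{no} persists, in agreement with
\cite[Corollaries~2.5 and~2.7]{shk}.

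\end{document}
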